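\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\DeclareMathOperator{\dv}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathbf U}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\dot\Delta}

\begin{document}

\title{Optimal relaxation rate for a damped one-velocity Baer-Nunziato model with arbitrary volume fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
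We study the pressure-relaxation limit from the damped one-velocity Baer-Nunziato system to the Kapila system in $\R^d$, $d\ge2$, globally in time and at critical regularity. Earlier global results treat small perturbations of a constant mixture and give a square-root rate for well-prepared data. We construct global solutions near any profile of the volume fraction, which may have large gradients and may contain pure phases. The bounds are uniform in the relaxation time $\eps$, the viscosity $\nu\ge0$ and the friction $\eta\ge1$. For ill-prepared data, the partial masses converge at the rate $(\eps+\nu)/\eta$, and we show that the resulting error estimate is optimal. For fixed friction, the initial gap between the two pressures may also be arbitrarily large.
\end{abstract}

\section{Introduction}
\subsection{Motivations}
In the model of Baer and Nunziato \cite{BN}, each phase of a mixture has its own pressure, and the two pressures return to equilibrium on a short time scale $\eps$. Kapila et al.\ \cite{Kap} derived formally the one-pressure model obtained as $\eps\to0$. This reduced model is often used to describe diffuse interfaces, across which the volume fraction goes from $0$ to $1$.

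In the presence of friction, the limit was justified globally in time by Burtea, Crin-Barat and Tan \cite{BCT}, and then by Crin-Barat, Shou and Tan \cite{CST}. In both works the volume fraction stays close to a constant in $(0,1)$, so interfaces are excluded. Moreover, the error they obtain is of order $\sqrt\eps$, whereas a formal expansion predicts $\eps$. The purpose of this paper is to remove these two limitations.

\subsection{Presentation of the models and main results}
The unknown is $\U=(\alpha_+,\rho_+,\rho_-,u)$, where $\alpha_+\in[0,1]$ and $\alpha_-=1-\alpha_+$ are the volume fractions, $\rho_\pm>0$ are the densities and $u$ is the velocity. The pressure laws $P_\pm=P_\pm(\rho_\pm)$ are smooth increasing diffeomorphisms of $(0,\infty)$, for instance $A_\pm\rho_\pm^{\gamma_\pm}$. With $\rho=\alpha_+\rho_++\alpha_-\rho_-$ and $P=\alpha_+P_++\alpha_-P_-$, we consider
\begin{equation}\tag{$BN$}\label{BN}
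\left\{\begin{aligned}
&\partial_t\alpha_\pm+u\cdot\nabla\alpha_\pm=\pm\frac{\alpha_+\alpha_-}{\eps}(P_+-P_-),\\
&\partial_t\rho_\pm+\dv(\rho_\pm u)=\mp\frac{\alpha_\mp\rho_\pm}{\eps}(P_+-P_-),\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\eta\rho u=\A_{\mu,\lambda}u:=\mu\Delta u+(\mu+\lambda)\nabla\dv u .
\end{aligned}\right.
\end{equation}
The first two lines imply the conservation of the partial masses $\alpha_\pm\rho_\pm$. Where $\alpha_\pm>0$, the second line is equivalent to this conservation law. Where a phase is absent, it only assigns a value to its density. The parameters satisfy
\[
\eps>0,\qquad \eta\ge1,\qquad \mu\ge0,\qquad \mu+\lambda\ge0,\qquad\text{and we set}\quad \nu=2\mu+\lambda,\quad h=\frac{\eps+\nu}{\eta}.
\]
The system of \cite{BCT} is the case $\eps=\nu$, and that of \cite{CST} is the case $\nu=0$. The Kapila system is
\begin{equation}\tag{$K$}\label{K}
\partial_t(\alpha_\pm\rho_\pm)+\dv(\alpha_\pm\rho_\pm u)=0,\qquad
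\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P+\eta\rho u=0,\qquad P_+=P_-.
\end{equation}
For each state $\U$ there is exactly one state with the same partial masses and velocity and with $P_+=P_-$. We call it the \emph{projection} of $\U$, and we call its pressure the \emph{equilibrium pressure} of $\U$.

We write $\sigma=d/2$, $B^s=\dot B^s_{2,1}(\R^d)$ and $\mathcal B=B^{\sigma-1}\cap B^{\sigma+1}$. Fix $\bar\alpha\in[0,1]$ and $\bar\rho_\pm>0$ with $P_+(\bar\rho_+)=P_-(\bar\rho_-)=:\bar P$. A \emph{profile} is any function
\[
\alpha_*:\R^d\to[0,1]\quad\text{such that}\quad\alpha_*-\bar\alpha\in B^\sigma\cap B^{\sigma+1}.
\]
Its size is not restricted. The state $(\alpha_*,\bar\rho_\pm,0)$ is stationary, and we measure the distance to it by
\[
\mathcal N(\U)=\|\alpha_+-\alpha_*\|_{B^\sigma\cap B^{\sigma+1}}+\|(\rho_\pm-\bar\rho_\pm,u)\|_{\mathcal B}.
\]
Our first result is the uniform stability of all these states.

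\begin{theorem}\label{T1}
Let $d\ge2$ and let $\alpha_*$ be a profile. There are $c,h_0,C>0$, depending only on $d$, $P_\pm$, $\bar\rho_\pm$ and $\alpha_*$, with the following property. If $h\le h_0$ and $\mathcal N(\U_0)\le c$, then \eqref{BN} has a unique global solution with data $\U_0$ such that
\[
\alpha_+-\bar\alpha\in\mathcal C_b(\R_+;B^\sigma\cap B^{\sigma+1}),\qquad(\rho_\pm-\bar\rho_\pm,u)\in\mathcal C_b(\R_+;\mathcal B),\qquad \A_{\mu,\lambda}u\in L^2_{loc}(\R_+;B^\sigma).
\]
It satisfies $\|\alpha_+-\bar\alpha\|_{L^\infty(B^\sigma\cap B^{\sigma+1})}\le C$ and
\begin{multline}\label{unif}
\|(\rho_\pm-\bar\rho_\pm,u)\|_{L^\infty(\mathcal B)}+\|\alpha_+-\alpha_{+0}\|_{L^\infty(B^{\sigma-1}\cap B^\sigma)}+\|u\|_{L^1(B^\sigma\cap B^{\sigma+1})}\\
+\frac1\eps\|P_+-P_-\|_{L^1(B^{\sigma-1}\cap B^\sigma)}+\frac1\eta\|\nabla P\|_{L^1(B^\sigma)}\le C\|(\rho_{\pm0}-\bar\rho_\pm,u_0)\|_{\mathcal B}.
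\end{multline}
The same holds for \eqref{K}, for all $\eta\ge1$, if $P_{+0}=P_{-0}$. If $\alpha_*$ is constant, then $h_0$ may be prescribed arbitrarily, with $c$ and $C$ depending on it.
\end{theorem}

The next result gives the convergence rate. It does not assume that the data are well prepared.

\begin{theorem}\label{T2}
Let $\U$ and $\U^0$ be solutions of \eqref{BN} and \eqref{K} given by Theorem \ref{T1}, with the same $\eta$. Set $d_0=\|(\alpha_{\pm0}\rho_{\pm0}-\alpha^0_{\pm0}\rho^0_{\pm0},u_0-u^0_0)\|_{B^{\sigma-1}}$, so that $d_0=0$ if $\U_0^0$ is the projection of $\U_0$. Then
\begin{equation}\label{rate1}
\mathcal E:=\|\alpha_\pm\rho_\pm-\alpha^0_\pm\rho^0_\pm\|_{L^\infty(B^{\sigma-1})}+\|u-u^0\|_{L^1(B^{\sigma-1}+B^\sigma)}\le C\Big(d_0+\frac{\eps+\nu}{\eta}\Big),
\end{equation}
and for all $t\ge0$,
\begin{equation}\label{rate2}
\|\U(t)-\U^0(t)\|_{B^{\sigma-1}}\le C\Big(d_0+\eps+\frac\nu\eta+e^{-t/(C\eps)}\|P_{+0}-P_{-0}\|_{B^{\sigma-1}}\Big).
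\end{equation}
\end{theorem}

The rate in \eqref{rate1} is attained by every nontrivial datum in the following two situations.

\begin{theorem}\label{T3}
In Theorem \ref{T2}, let $P_\pm=A_\pm\rho_\pm^{\gamma_\pm}$. Fix $\U_0$ with an equilibrium pressure not identically equal to $\bar P$, and let $\U_0^0$ be its projection. Assume either that the parameters are restricted by $\nu\ge\eps$, or that $\gamma_+\ne\gamma_-$ and $0<\alpha_{+0}<1$. Then there is $c'>0$ such that $\mathcal E\ge c'h$ whenever $h\le c'$.
\end{theorem}

Finally, for fixed friction, only the data of the limit system need to be small.

\begin{theorem}\label{T4}
Fix $\eta\ge1$, and let $\alpha_*$ and $c$ be as in Theorem \ref{T1}. Let $\U_0$ satisfy $\mathcal N(\U_0)<\infty$ and $\inf\rho_{\pm0}>0$, and assume that its projection satisfies $\mathcal N(\U^0_0)\le c/2$. If $\eps+\nu$ is small enough, depending on $\U_0$ and $\eta$, then \eqref{BN} has a unique global solution in the class of Theorem \ref{T1}. Moreover, \eqref{rate1} and \eqref{rate2} hold with $d_0=0$ and with $C$ depending on $\U_0$ and $\eta$.
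\end{theorem}

\begin{remark}
For $\eps=\nu$ and identical well-prepared data, interpolating \eqref{rate2} with \eqref{unif} gives the rate $\nu^{(\sigma+1-s)/2}$ in $L^\infty(B^s)$ for $\sigma-1\le s<\sigma+1$. At $s=\sigma-\frac12$ this is $\nu^{3/4}$, where \cite{BCT} obtains $\nu^{1/2}$.
\end{remark}

\begin{remark}
Some smallness of the pressure and the velocity is needed. Indeed, for $\alpha_+\equiv0$ and $\nu=0$ the system contains the damped Euler equations, whose large solutions can blow up \cite{STW}. We do not treat $d=1$, nor large values of $h$ when $\alpha_*$ is not constant. Our constants depend on $\alpha_*$ itself and not only on its norm.
\end{remark}

\subsection{A short review of related results}
The classical theory of partially dissipative systems relies on the Shizuta-Kawashima condition \cite{SK,BZ}; see \cite{CBD} for critical spaces. This condition fails here, because the mass fraction is only transported. For a constant profile in $(0,1)$ and power laws with $\gamma_+\neq\gamma_-$, global existence uniform in $\eps=\nu$ was proved in \cite{BCT}. The rate $\sqrt\nu$ was obtained there for $d\ge3$ and well-prepared data.

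In \cite{CST} the bounds were made uniform in $\eta$ under the restriction $\eps\eta\le1$, and the rate $\sqrt{\eps/\eta}$ was obtained in $B^{\sigma-2}\cap B^{\sigma-1}$, again for $d\ge3$ and well-prepared data. The regime $\eps\eta>1$ is stated there as an open problem. Theorems \ref{T1} and \ref{T2} cover this regime, and \eqref{rate1} squares the rate in $B^{\sigma-1}$. We do not estimate the $B^{\sigma-2}$ norm.

Without friction, Burtea, Crin-Barat and Gonin-Joubert \cite{BCG1} justified the one-dimensional limit locally in time for ill-prepared data, with the rate $\sqrt\eps$ in $H^{s-1}$. For a model with temperatures they obtained, also locally in time, a first-order rate in $H^{s-2}$ \cite{BCG2}. These results allow large variations of the volume fraction. They require $0<\alpha_+<1$, a small pressure gap, and a non-resonance condition which reads $\gamma_+\ne\gamma_-$ for power laws.

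\subsection{Strategy of proof}
We use the equilibrium pressure as an unknown, as in \cite{BCG1}; see also \cite{CLL}. Since the profile is large, the linearized system has variable coefficients that cannot be treated as perturbations. Three difficulties follow.

At low frequencies we need integrability in time. We obtain it from the spectral decomposition of the acoustic operator associated with $\alpha_*$, after identifying the Besov spaces of this operator with the usual ones. This approach to maximal $L^1$ regularity was used by Xu \cite{Xu1,Xu2} for viscous flows with rough density.

At high frequencies, the commutators with the coefficients have the same order as the damping, and they are not small. We replace the dyadic blocks by a single slowly varying multiplier adapted to the data, in the spirit of Tao's frequency envelopes \cite{Tao}. The leading part of the commutators is then explicit. We cancel it with a weight built from the sound speed, which reflects the conservation of the time frequency along rays.

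Finally, the symmetrizer degenerates where a phase vanishes. We compensate for this with the fact that the gradient of a nonnegative function is small near its zeros. The cancellation in the equation of the effective pressure \cite{BCT} and a hypocoercive cross term \cite{BZ,CBD} are also used.

\medskip
Section 2 introduces the function spaces and Section 3 the new unknowns. Section 4 studies the linear system. Theorem \ref{T1} is proved in Section 5, and Theorems \ref{T2}--\ref{T4} in Section 6. The Appendix contains three linear lemmas.

\section{Besov spaces and frequency weights}
We write $\|\cdot\|$ for the $L^2(\R^d)$ norm, $\dd_j$ for the homogeneous dyadic blocks and $\dot S_j$ for the low-frequency cut-offs. We use the embedding of $B^\sigma$ into $\mathcal FL^1\subset\mathcal C_0$, and the following estimates from \cite[Chapter 2]{BCD}, valid for $-\sigma<s\le\sigma$:
\begin{equation}\label{besov}
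\|fg\|_{B^s}\le C\|f\|_{B^\sigma}\|g\|_{B^s},\qquad\sum_j2^{j(s+1)}\|[f,\dd_j]g\|\le C\|\nabla f\|_{B^\sigma}\|g\|_{B^s}.
\end{equation}

Fix $\theta\in(0,1/10]$. Let $c_0^*=1$, and let $(c_j^*)_{j\ge1}$ be the sequence $2^{j(\sigma+1)}\|\dd_j\alpha_*\|$ normalized in $\ell^1$ (or zero, if it vanishes). A weight $\psi$ is \emph{admissible} if
\[
\psi(r)^{-2}=\sum_{j\ge0}\frac{c_j}{\cosh(\theta\log(2^{-j}r))}\qquad\text{with}\quad c_j\ge c_j^*,\quad\sum_jc_j\le10 .
\]
Then $\psi\ge10^{-1/2}$, $\psi(1)\le1$, $|r\psi'|\le\theta\psi$ and $\sum_{j\ge0}\psi(2^j)^{-2}\le C/\theta$. Also $\psi\le\psi_*$, where $\psi_*$ corresponds to $c_j=c_j^*$. Let $\chi$ be smooth, equal to $0$ on $[0,\frac12]$, positive beyond, and equal to $1$ on $[1,\infty)$. Define $M_s=\chi(|D|)|D|^s\psi(|D|)$ and
\[
\|f\|_s=\sum_{j\le0}2^{j\sigma}\|\dd_jf\|+\|M_sf\|,\qquad\|f\|'_s=\sum_{j\le0}2^{j(\sigma-1)}\|\dd_jf\|+\|M_sf\|,\qquad[f]=\|f\|_{-7/4}.
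\]
The spaces defined by $\|\cdot\|_s$ and $\|\cdot\|_s'$ are denoted by $X^s$ and $\dot X^s$. We have $\|f\|_s\le\|f\|'_s$ and $\|\nabla f\|'_{s-1}\approx\|f\|_s$. For $s'<s$ and $\epsilon>0$, we have $\|f\|_{s'}\le\epsilon\|M_sf\|+C_\epsilon[f]$.

By the Cauchy-Schwarz inequality,
\begin{equation}\label{tail}
\sum_{j\ge J}2^{js}\|\dd_jf\|\le C\Big(\sum_{j\ge J}\psi(2^j)^{-2}\Big)^{1/2}\|f\|_s\qquad(J\ge0).
\end{equation}
Conversely, let $x_j=2^{js}\|\dd_jf\|$. If $c_j\ge x_j/\sum_{i\ge0}x_i$, then $\sum_{j\ge0}\psi(2^j)^2x_j^2\le(\sum_{j\ge0}x_j)^2$. Hence, given up to eight functions, \emph{we can choose $\psi$ so that their weighted norms are equivalent to their Besov norms}. In particular, $\alpha_*-\bar\alpha$ is bounded in $X^{\sigma+1}$ for all admissible $\psi$.

\medskip\noindent\textbf{Constants.} Three parameters will be fixed in this order: $\theta$ small, an integer $n$ large, and $\varpi>0$ small. Constants $C_0$ depend only on $d$, $P_\pm$, $\bar\rho_\pm$ and $\alpha_*$. Constants $C_1$ may also depend on $\theta$, and constants $C$ also on $n$. None depends on $\psi$, $\varpi$, the time interval or the physical parameters. We write $o(1)$ for any quantity bounded by $C_0\theta+C_1\theta_n+C\varpi$, where $\theta_n\to0$ is defined in Section 3.

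\begin{lemma}\label{calc}
\emph{(i)} If $s_1+s_2\ge\frac14$ and $s\le\min(s_1,s_2,s_1+s_2-\sigma)$, then
\[
\|fg\|_s\le C_1\|f\|_{s_1}\|g\|_{s_2},\qquad\|fg\|'_s\le C_1\|f\|_{s_1}\|g\|'_{s_2}.
\]
\emph{(ii)} If $s=\sigma\pm1$, then $\|[M_s,f]g\|\le C_1\|f\|_{\sigma+1}\|g\|_{s-1}$.

\noindent\emph{(iii)} If $\Phi$ is smooth, then $\|\Phi(f)-\Phi(0)\|_{\sigma+1}\le C_1(\|f\|_{L^\infty})\|\Phi\|_{\mathcal C^{d+4}}\|f\|_{\sigma+1}$.
\end{lemma}
\begin{proof}
We use Bony's decomposition $fg=T_fg+T_gf+R(f,g)$.

(i) For $j\ge0$, \eqref{tail} gives $\|\dot S_jg\|_{L^\infty}\le C_12^{j(\sigma-s_2)_+}\|g\|_{s_2}$, and similarly for $f$. This bounds the high frequencies of the paraproducts. For the remainder we use
\[
\|\dd_jR(f,g)\|\le C_02^{j\sigma}\sum_{k\ge j-3,\ |k-k'|\le1}\|\dd_kf\|\,\|\dd_{k'}g\|.
\]
We sum it by Young's inequality, since $\psi(2^j)/\psi(2^k)\le2^{\theta|j-k|}$ and $s_1+s_2>\theta$. The blocks $j\le0$ are estimated as in \eqref{besov}, using the same bound on the remainder.

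(ii) The terms $M_sT_gf$ and $M_sR(f,g)$ are bounded as in (i). The sum $T_{M_sg}f+R(f,M_sg)$ is bounded in $L^2$ by $C_0\|\nabla f\|_{B^\sigma}\|M_sg\|_{H^{-1}}$. The remaining terms $[M_s,\dot S_{j-1}f]\dd_jg$ are almost orthogonal and vanish for very negative $j$. By the mean value theorem for the symbol, their norms are at most $C_02^{j(s-1)}\psi(2^j)\|\widehat{\nabla f}\|_{L^1}\|\dd_jg\|$.

(iii) Meyer's first linearization \cite[proof of Theorem 2.61]{BCD} gives
\[
\|\dd_k(\Phi(f)-\Phi(0))\|\le C_0(\|f\|_{L^\infty})\|\Phi\|_{\mathcal C^{d+4}}\sum_j\min(1,2^{(d+3)(j-k)})\|\dd_jf\|,
\]
and we conclude by Young's inequality.
\end{proof}

Differences $\Phi(f)-\Phi(g)$ are estimated by (i), (iii) and the mean value formula. Applying (i) to $\nabla(fg)$ gives $\|fg\|_{\sigma+1}\le C_1(\|f\|_\sigma\|g\|_{\sigma+1}+\|f\|_{\sigma+1}\|g\|_\sigma)$. The next lemma identifies the leading part of a commutator.

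\begin{lemma}\label{sharp}
Let $M=M_s$ with $s=\sigma\pm1$. Let $f$ be a constant plus an element of $B^\sigma$ with bounded spectrum. Then
\begin{align*}
\|[M,f]\partial_ig-s\nabla f\cdot\nabla\partial_i\Delta^{-1}Mg\|&\le C_0\theta\|\nabla f\|_{B^\sigma}\|Mg\|+C_{f,\theta}[g],\\
\|\nabla[M,f]g\|&\le s\|(\nabla f)Mg\|+C_0\theta\|\nabla f\|_{B^\sigma}\|Mg\|+C_{f,\theta}[g].
\end{align*}
\end{lemma}
\begin{proof}
Let $\hat f$ be supported in $|\xi|\le R$, with $R\ge1$. The frequencies $|\zeta|\le R/\theta$ of $g$ contribute at most $C_{f,\theta}[g]$, by Lemma \ref{calc}. For $|\zeta|\ge R/\theta$ and $|\xi-\zeta|\le R$, the bound $|r\psi'|\le\theta\psi$ gives
\[
\Big|M(\xi)-M(\zeta)-sM(\zeta)\frac{\zeta\cdot(\xi-\zeta)}{|\zeta|^2}\Big|\le C_0\theta M(\zeta)\frac{|\xi-\zeta|}{|\zeta|}.
\]
The first inequality follows from Young's inequality and $\|\widehat{\nabla f}\|_{L^1}\le C_0\|\nabla f\|_{B^\sigma}$. The same bound holds with $\xi/|\xi|^2$ in place of $\zeta/|\zeta|^2$. This compares $\nabla[M,f]g$ with $s\nabla\Delta^{-1}\dv((\nabla f)Mg)$ and gives the second inequality.
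\end{proof}

For functions of time on $[0,T]$, extended by zero, we use the norm
\[
\|f\|_\T=\sum_{i\ge0}\|f\|_{L^2(i,i+1)}.
\]
It controls the $L^1$ and $L^2$ norms, and $\|f*g\|_\T\le2\|f\|_{L^1}\|g\|_\T$. Moreover $\|e^{-rt}\|_\T\le C_0\max(r^{-1},r^{-1/2})$. We write $\|f\|_{\T X}$ for the $\T$ norm of $t\mapsto\|f(t)\|_X$, and $\sup$ for the supremum over $[0,T]$.

\section{A reformulation of the system}
\subsection{Change of unknowns}
Set $\tau=1/\eta$. We take $\tau t$ as the new time and $v=u/\tau$ as the new velocity, and we put
\[
D_t=\partial_t+v\cdot\nabla,\qquad\kappa=\tau\eps,\qquad(\mu',\lambda',\nu')=\tau(\mu,\lambda,\nu),\qquad\A=\A_{\mu',\lambda'}.
\]
Thus $h=\kappa+\nu'$. Let $Y=\alpha_+\rho_+/\rho$ and $q=P_+-P_-$. The equilibrium pressure $\bar P+p$ is determined by
\[
\frac1\rho=a(Y,p):=\frac Y{P_+^{-1}(\bar P+p)}+\frac{1-Y}{P_-^{-1}(\bar P+p)},
\]
where $\partial_pa<0$. The pair $(Y,p)$ is a smooth invertible function of the partial masses. Since $1/\rho=Y/\rho_++(1-Y)/\rho_-$, at fixed $Y\in[0,1]$ the derivatives $\partial p/\partial P_\pm$ are nonnegative and have a positive sum. Hence $(Y,p,q)$ are smooth coordinates on the set of $(\alpha_+,\rho_\pm)$, up to and including $\alpha_+\in\{0,1\}$. Functions of the state are always used on compact sets, and are extended smoothly outside them.

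Define
\begin{gather*}
K_\pm=\rho_\pm P_\pm'(\rho_\pm),\qquad g=K_+-K_-,\qquad k=\alpha_-K_++\alpha_+K_->0,\\
\beta=\frac{\alpha_+\alpha_-}k,\qquad b=\beta g,\qquad K=-\frac a{\partial_pa},\qquad\hat K=\frac{K_+K_-}k .
\end{gather*}
We have $D_tP_\pm+K_\pm\dv v=\mp K_\pm\alpha_\mp q/\kappa$ and $D_ta=a\dv v$. Therefore \eqref{BN} becomes
\begin{equation}\label{S}
\left\{\begin{aligned}
&D_tY=0,\qquad D_tp+K\dv v=0,\qquad D_tq+g\dv v+kq/\kappa=0,\\
&\tau^2D_tv+v+a\nabla P=a\A v,\qquad P=\bar P+p+\tilde bq,
\end{aligned}\right.
\end{equation}
where $\tilde b$ is a smooth function of $(Y,p,q)$. System \eqref{K} consists of the equations of $Y$, $p$ and $v$, with $q=0$ and $\A=0$. Differentiating the relation that defines $p$ shows that $\tilde b=b$ and $K=\hat K$ when $q=0$.

Let $K_f=\alpha_+K_++\alpha_-K_-$. Then $D_tP+K_f\dv v+bkq/\kappa=\alpha_+\alpha_-q^2/\kappa$ and $K_f-bg=\hat K$. It follows that
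\begin{equation}\label{eff}
D_tP-bD_tq+\hat K\dv v=\alpha_+\alpha_-q^2/\kappa .
\end{equation}
The equation of $\alpha_+$ also gives
\begin{equation}\label{beta}
|D_t\beta|\le C_0\,\beta\,(|\dv v|+|q|/\kappa).
\end{equation}

For a function $f$ of the state, we denote by $f_*$ its value on $(\alpha_*,\bar\rho_\pm)$ and by $\bar f$ its value at infinity. We set $f_\flat=\bar f+\dot S_n(f_*-\bar f)$ and
\[
\theta_n=\sup_\psi\ \max_{f\in\{Y,a,K,b\}}\|f_*-f_\flat\|_{\sigma+1}.
\]
Since $\psi\le\psi_*$, Lemma \ref{calc}(iii) shows that $\theta_n\to0$. For large $n$, the functions $a_\flat$, $K_\flat$ and their inverses are bounded by $C_0$. Also $\|\nabla f_\flat\|_{B^\sigma}\le C_0$.

\subsection{Local theory}\label{local}
In the variables $(\alpha_+,\rho_+/\rho_-,P,u)$, the first two equations of \eqref{BN} are transport equations with sources of order zero. The first-order part is symmetrized by $\mathrm{diag}(1,1,1/K_f,\rho)$, also at $\alpha_+\in\{0,1\}$. For fixed parameters, the classical energy method for symmetric hyperbolic systems \cite{BS} therefore applies. The viscous term is dissipative, and its commutators with $1/\rho$ are absorbed by means of
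\[
\|\A_{\mu,\lambda}u\|_{H^{m-1}}^2\le C\nu\big(\mu\|\nabla u\|_{H^m}^2+(\mu+\lambda)\|\dv u\|_{H^m}^2\big).
\]
Thus $\mathcal C_c^\infty$ perturbations of the constant state give local $H^\infty$ solutions, which we call \emph{smooth}. They can be continued as long as they stay in a compact set of states and $\|\nabla\U\|_{L^\infty}+\|\A_{\mu,\lambda}u\|_{L^\infty}$ is integrable in time. They are continuous in $B^{\sigma-1}$: for $d=2$, note that derivatives and products of $H^\infty$ functions belong to $B^0$.

An $L^2$ estimate with weight $\langle x\rangle^{-d-1}$ gives uniqueness among Lipschitz solutions with values in a compact set of states and with $\A_{\mu,\lambda}u\in L^1_{loc}(L^\infty)$. All of this also applies to \eqref{K} in the variables $(Y,p,u)$.

\section{Analysis of the linear system}
In this section $0<\tau\le1$, and $D_t=\partial_t+w\cdot\nabla$ for a given smooth vector field $w$. The smooth coefficients $a$ and $K$ are also given, and we assume that
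\begin{equation}\tag{$H$}\label{H}
\sup\|(a-a_*,K-K_*)\|_{\sigma+1}+\|w\|_{\T X^{\sigma+1}}+\|\ell\|_{L^1}+\sqrt{\nu'}\le\varpi,
\end{equation}
where $\ell(t)$ is a function such that $\|w\|_{W^{1,\infty}}+\|D_t(a,K)\|_{L^\infty}\le C\ell$. For a smooth solution of
\begin{equation}\label{L}
D_tp+K\dv v=f_1,\qquad\tau^2D_tv+v+a\nabla p=f_2,
\end{equation}
we set
\begin{align*}
Z_1&=\sup\|(p,\tau v)\|'_{\sigma-1}+\|\nabla p\|_{\T X^{\sigma-2}}+\|v\|_{\T X^{\sigma-1}},\\
S&=\|(p,\tau v)(0)\|'_{\sigma-1}+\|f_1\|_{L^1\dot X^{\sigma-1}}+\|f_2\|_{\T\dot X^{\sigma-1}}.
\end{align*}

\begin{proposition}\label{P1}
If $\theta$, $1/n$ and $\varpi$ are successively small enough, then $Z_1\le CS$.
\end{proposition}

\subsection{Low frequencies analysis}
\begin{lemma}\label{low}
Let $Z_w=\sup(\|p\|'_{-3/4}+\tau\|v\|'_{-7/4})+\|[\nabla p]+[v]\|_\T$. For every integer $J\ge0$,
\[
Z_w\le C2^{-J/2}Z_1+C_J(S+\varpi Z_1).
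\]
\end{lemma}
\begin{proof}
Let $L=-K_*\dv(a_*\nabla\,\cdot)$, and let $E_j$ be its spectral projector on $[4^j,4^{j+1})$. By Lemma \ref{spec}, the norm $|f|_s=\sum_j2^{js}\|E_jf\|$ is equivalent to $\|f\|_{B^s}$ for $-1<s\le\sigma+1$.

Write \eqref{L} as $\partial_tp+K_*\dv v=f_1^*$ and $\tau^2\partial_tv+v+a_*\nabla p=f_2^*$, where
\[
f_1^*=f_1-(K-K_*)\dv v-w\cdot\nabla p,\qquad f_2^*=f_2-(a-a_*)\nabla p-\tau^2w\cdot\nabla v.
\]
Let $z$ and $y$ solve $\tau^2\partial_tz+z=f_2^*$ with $z(0)=v(0)$, and $\tau^2\partial_ty+y=p$ with $y(0)=0$. By Lemma \ref{calc}(i),
\begin{equation}\label{src}
\|f_1^*\|_{L^1\dot X^{\sigma-2}}+\|f_2^*\|_{\T X^{\sigma-2}}+\|z\|_{\T X^{\sigma-2}}\le C(S+\varpi Z_1).
\end{equation}
Moreover $v=z-a_*\nabla y$, so that $\partial_tp+Ly=f:=f_1^*-K_*\dv z$. Hence
\[
p(t)=\Sigma(t,L)p(0)+\int_0^t\Sigma(t-t',L)f(t')\,dt',
\]
where $\Sigma(\cdot,r)$ solves $\tau^2\Sigma''+\Sigma'+r\Sigma=0$ with $\Sigma(0)=1$ and $\Sigma'(0)=0$. The explicit solution gives $|\Sigma|\le(1+r_-t)e^{-r_-t}$. Here $r_-\ge\min(r,\frac12)$ is the smallest real part of a root of $\tau^2x^2-x+r$. Therefore
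\begin{equation}\label{block}
\sup\|E_jp\|+\min(4^j,1)\|E_jp\|_{\T L^2}\le C_0(\|E_jp(0)\|+\|E_jf\|_{L^1L^2}).
\end{equation}

We claim that, for any function $\phi$,
\begin{equation}\label{dual}
\sum_{j\le J}2^{j(\sigma-1)}(\|E_j\phi\|+\|E_j(K_*\phi)\|)\le C_J\|\phi\|'_{-2}.
\end{equation}
For the part $\dot S_0\phi$, this follows from Lemma \ref{spec} and \eqref{besov}. The remaining part is bounded in $B^{-2}_{2,2}$, and we argue by duality. If $e=E_je$ with $\|e\|=1$ and $j\le J$, then $\|e\|_{B^{1/2}\cap B^2}\le C_J2^{j/2}$, because $2\le\sigma+1$. Multiplication by $1/K_*$ is bounded on $B^{1/2}\cap B^2$. So the two norms in \eqref{dual} are at most $C_J2^{j/2}\|\phi\|_{-2}$, which proves the claim.

Let $p_1=\sum_{j\le J}E_jp$ and $p_2=p-p_1$. Since $\sigma-3\ge-2$, \eqref{src}--\eqref{dual} give
\[
\sup\|p_1\|_{B^{\sigma-1}}+\|\nabla p_1\|_{\T B^\sigma}\le C_J(S+\varpi Z_1).
\]
For $p_2$, we estimate $\dot S_0p$ in $B^{\sigma+1}$ and $p-\dot S_0p$ in $L^2$. This gives
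\[
[\nabla p_2]+\|p_2\|'_{-3/4}\le C|p_2|_{-1/2}\le C2^{-J/2}\|p_2\|\le C2^{-J/2}\|\nabla p\|_{\sigma-2}.
\]
We have thus bounded the terms of $Z_w$ that involve $p$.

The bound on $\|[v]\|_\T$ follows from $\tau^2\partial_tv+v=f_2^*-a_*\nabla p$. Finally, write the right-hand side of this equation as $-a\nabla p+(f_2-\tau^2w\cdot\nabla v)$. The first term is bounded in $L^\infty\dot X^{-7/4}$ by $C\sup\|p\|'_{-3/4}$. The second is bounded in $L^2\dot X^{\sigma-2}$ by $C(S+\varpi Z_1)$. Since $\|\tau^{-1}e^{-t/\tau^2}\|_{L^2}\le1$, Duhamel's formula bounds $\sup\tau\|v\|'_{-7/4}$.
\end{proof}

\subsection{High frequencies analysis}
The following lemma will be used at the two levels $s=\sigma\pm1$. Let $M=M_s$, and assume that
\begin{equation}\label{L2}
D_t\Pi+M(K\dv v)=F,\qquad\tau^2D_tv+v+a\nabla P=a\A v+f_2,
\end{equation}
where $\A=0$ is allowed. Define
\begin{gather*}
\omega=(K_\flat a_\flat)^sa_\flat,\qquad N=M(v/a_\flat),\qquad W=MP-\Pi,\\
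\cV^2=\mu'\|\nabla Mv\|^2+(\mu'+\lambda')\|\dv Mv\|^2,\qquad\cD^2=\|\Pi\|^2+\|N\|^2+\cV^2,\\
G=\|f_2\|_s+[v]+[\nabla P]+\tau\|w\|_{\sigma+1}\|v\|_s .
\end{gather*}

\begin{lemma}\label{high}
If $\theta$, $1/n$ and $\varpi$ are successively small enough, there is a functional $\cL$ such that $C_0^{-1}\cL\le\|\Pi\|+\tau\|N\|\le C_0\cL$ and
\[
\frac12\frac d{dt}\cL^2+\frac{\cD^2}{C_0}\le\int W\dv(\omega N)+C_0\|W\|^2+(C_0\|F\|+C\ell\cL)\cL+CG^2 .
\]
\end{lemma}
\begin{proof}
\emph{Step 1: the equations of $\Pi$ and $N$.} Let $m=v/a_\flat$, $\Gamma=a/a_\flat$, $\QQ=\nabla\Delta^{-1}\dv$ and $\PP=I-\QQ$. By Lemma \ref{calc} and \eqref{H},
\begin{gather}
\|\Gamma-1\|_{\sigma+1}+\|(K-K_\flat)a_\flat\|_{\sigma+1}\le C_1(\theta_n+\varpi),\qquad\|\A v\|_{s-1}\le C\varpi(\cV+[v]),\notag\\
\|v\|_s\le C_1\|N\|+C[v],\qquad\|\nabla Mv-a_\flat\nabla N\|\le C\|v\|_s.\label{Nv}
\end{gather}
We write
\[
K\dv v=K_\flat a_\flat\dv m+(K-K_\flat)a_\flat\dv m+K\nabla a_\flat\cdot m
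\]
and commute $M$ with the three coefficients. For the first we use Lemma \ref{sharp}. For the other two we use Lemma \ref{calc}(ii): the second coefficient is small, and the third commutator is bounded by the lower-order norm $C\|m\|_{s-1}$. Up to an error of $L^2$ norm at most $o(1)\|N\|+C[v]$, we obtain
\[
M(K\dv v)\simeq Ka_\flat\dv N+s\nabla(K_\flat a_\flat)\cdot\QQ N+K\nabla a_\flat\cdot N
\simeq\frac{Ka_\flat}\omega\dv(\omega N)-s\nabla(K_\flat a_\flat)\cdot\PP N .
\]
The second relation is the reason for the choice of $\omega$. Next,
\[
\tau^2D_tm+m+\Gamma\nabla P=\Gamma\A v+f_2/a_\flat-\tau^2(w\cdot\nabla\log a_\flat)m .
\]
We apply $M$ and use Lemma \ref{calc}(ii) for the commutators with $\Gamma-1$ and $w$. Altogether,
\begin{align}
D_t\Pi+\frac{Ka_\flat}\omega\dv(\omega N)&=F+s\nabla(K_\flat a_\flat)\cdot\PP N+R_1,\label{ePi}\\
\tau^2D_tN+N+\Gamma\nabla MP&=\Gamma\A Mv+R_2,\label{eN}
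\end{align}
with $\|R_1\|+\|R_2\|\le o(1)(\cD+\|W\|)+CG$.

\emph{Step 2: three energy inequalities.} Let $\cL_0=\|\Pi\|+\tau\|N\|$. We denote by $\mathcal R$ any quantity bounded by
\[
o(1)(\cD^2+\|W\|^2)+(C_0\|F\|+C\ell\cL_0)\cL_0+CG(\cD+G).
\]
By \eqref{Nv}, the terms $C\sqrt{\nu'}\,\cV\|v\|_s$ and $C\nu'\|v\|_s^2$ are of this type.

First, test \eqref{ePi} with $\omega\Pi/(Ka_\flat)$ and \eqref{eN} with $\omega N/\Gamma$. By \eqref{Nv}, the viscous term satisfies $\int\omega N\cdot\A Mv\le-\cV^2/C_0+\mathcal R$. Since $MP=\Pi+W$, we get
\begin{equation}\label{E1}
\frac12\frac d{dt}\int\Big(\frac{\omega\Pi^2}{Ka_\flat}+\frac{\tau^2\omega|N|^2}\Gamma\Big)+\frac{\|N\|^2+\cV^2}{C_0}\le\int W\dv(\omega N)+C_0\|\PP N\|\|\Pi\|+\mathcal R .
\end{equation}

Second, test \eqref{eN} with $\PP N$. We use the identity $\int\Gamma\nabla\phi\cdot\PP N=-\int\phi\nabla\Gamma\cdot\PP N$, with $\phi=MP$ and with $\phi=(\mu'+\lambda')\dv Mv$. Both contributions are of type $\mathcal R$, because $\|\nabla\Gamma\|_{L^\infty}=o(1)$. Write $\QQ N=\nabla\phi$. Integrating by parts and using $\dv\PP N=0$, we find
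\[
\Big|\int(w\cdot\nabla\QQ N)\cdot\PP N\Big|\le C\ell\|N\|^2,\qquad\Big|\int a\nabla\QQ N:\nabla\PP N\Big|\le C\|N\|\|\nabla N\|.
\]
By the second bound and \eqref{Nv},
\[
\mu'\int\Gamma\Delta Mv\cdot\PP N\le-\mu'\int a\nabla N:\nabla\PP N+\mathcal R\le\mathcal R .
\]
Hence
\begin{equation}\label{E2}
\frac{\tau^2}2\frac d{dt}\|\PP N\|^2+\|\PP N\|^2\le\mathcal R .
\end{equation}

Third, let $\mathcal J=\nabla(1-\Delta)^{-1}$, which maps $H^{-1}$ to $L^2$ and $L^2$ to $H^1$. The spectrum of $MP$ lies in $|\xi|\ge\frac12$, so $\int\nabla MP\cdot\mathcal JMP\ge\frac15\|MP\|^2$. Since $\|\Gamma-1\|_{W^{1,\infty}}=o(1)$, it follows that
\[
\int\Gamma\nabla MP\cdot\mathcal J\Pi\ge\tfrac1{10}\|\Pi\|^2-C_0\|W\|^2-\mathcal R .
\]
We differentiate $\tau^2\int N\cdot\mathcal J\Pi$ using \eqref{ePi} and \eqref{eN}. The transport terms are bounded by $C\ell\cL_0^2$ and the viscous term by $C_0\sqrt{\nu'}\,\cV\|\Pi\|$. Moreover $\|\mathcal J(Ka_\flat\omega^{-1}\dv(\omega N))\|\le C_0\|N\|$. Thus
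\begin{equation}\label{E3}
\tau^2\frac d{dt}\int N\cdot\mathcal J\Pi+\frac1{20}\|\Pi\|^2\le C_0(\|N\|^2+\|W\|^2)+\mathcal R .
\end{equation}

\emph{Step 3: conclusion.} Add \eqref{E1}, $\Lambda_1\times$\eqref{E3} and $\Lambda_2\times$\eqref{E2}, and let $\frac12\cL^2$ be the quantity that is differentiated. Choose $\Lambda_1$ small, so that $\cL\approx\cL_0$ and the term $C_0\Lambda_1\|N\|^2$ is absorbed. Then choose $\Lambda_2$ large, so that $C_0\|\PP N\|\|\Pi\|$ is absorbed. Both choices depend only on $C_0$. We can therefore absorb the terms $o(1)\cD^2$, and we treat $CG\cD$ by Young's inequality.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
Apply Lemma \ref{high} with $s=\sigma-1$, $\A=0$, $P=p$ and $\Pi=Mp$. Then $W=0$ and $F=Mf_1-[M,w]\cdot\nabla p$. By Lemmas \ref{calc} and \ref{ode},
\[
Z_1\le C(\sup\cL+\|\cD\|_\T+Z_w)\le C(S+Z_w+\varpi Z_1).
\]
We insert Lemma \ref{low}, choose $J$ large, and then choose $\varpi$ small.
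\end{proof}

\section{Proof of Theorem \ref{T1}}
\subsection{Uniform estimates}
For a smooth solution of \eqref{S} on $[0,T]$, let
\[
Z=\sup\|(p,q,\tau v)\|'_{\sigma+1}+\|v\|_{\T X^{\sigma+1}},\qquad Z_0=\|(p,q,\tau v)(0)\|'_{\sigma+1}.
\]

\begin{proposition}\label{P2}
There are $c_1,h_0>0$ such that, if $Z+\|Y(0)-Y_*\|_{\sigma+1}\le c_1$ and $h\le h_0$, then
\[
Z+\|\nabla p\|_{\T X^\sigma}+\|q\|_{\T X^{\sigma+1}}+\kappa^{-1}\|q\|_{L^1\dot X^\sigma}+\|\A v\|_{L^2X^\sigma}\le CZ_0 .
\]
The same holds for \eqref{K}, with $q=0$ and $\A=0$.
\end{proposition}
\begin{proof}
\emph{Step 1: the mass fraction.} For an integer $n'$, apply Lemma \ref{transp} to $Y-\bar Y-\dot S_{n'}(Y_*-\bar Y)$, whose material derivative is $-v\cdot\nabla\dot S_{n'}Y_*$. This gives
\[
\sup\|Y-Y_*\|_{\sigma+1}\le C_1(\theta_{n'}+2^{n'}c_1).
\]
Choosing $n'$ large and then $c_1$ small makes this quantity as small as we wish.

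\emph{Step 2: the pressure gap.} Let $k_0>0$ be such that $k\ge4k_0$, and set
\[
e(t,t')=\exp\Big(-\frac1\kappa\int_{t'}^tk(t'',x)\,dt''\Big).
\]
The time average of $k-\bar k$ is bounded by $C_1$ in $X^{\sigma+1}$. By Lemma \ref{calc}(iii) and (i), multiplication by $e(t,t')$ therefore has norm at most $C_1e^{-k_0(t-t')/\kappa}$ on $\dot X^{\sigma+1}$, $\dot X^\sigma$ and $B^{\sigma-1}$. We have $\partial_tq+kq/\kappa=-g\dv v-v\cdot\nabla q$, and the right-hand side is bounded in $\dot X^\sigma$ by $C_1\|v\|_{\sigma+1}$. Hence $q=q_I+q_R$, where $q_I=e(t,0)q(0)$ and
\begin{equation}\label{q}
\|q_I(t)\|'_{\sigma+1}\le C_1e^{-k_0t/\kappa}Z_0,\qquad\|q_R(t)\|'_\sigma\le C_1\int_0^te^{-k_0(t-t')/\kappa}\|v\|_{\sigma+1}\,dt'.
\end{equation}
Set $\ell=\|v\|_{\sigma+1}+\|q\|'_\sigma/\kappa$. Then $\|D_tq\|_\sigma\le C_1\ell$, and the material derivative of every coefficient is bounded in $L^\infty$ by $C\ell$. By \eqref{q},
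\begin{equation}\label{ell}
\|\ell\|_{L^1}+\sup\|q\|'_\sigma\le C_1(Z_0+\|v\|_{\T X^{\sigma+1}}),\qquad\|\sqrt\kappa\,\ell\|_\T\le C_1(Z_0+\sqrt\kappa Z).
\end{equation}
Given $\varpi$, we now take $c_1$ and $h_0$ so small that $Z\le\varpi$, $\sqrt\kappa\le\varpi$ and $\sup\|(b-b_*,\beta-\beta_*)\|_{\sigma+1}\le\varpi$, and that \eqref{H} holds with $w=v$ for both $(a,K)$ and $(a,\hat K)$.

\emph{Step 3: the level $\sigma-1$.} The pair $(p,v)$ solves \eqref{L} with $f_1=0$ and $f_2=-a\nabla(\tilde bq)+a\A v$. We have $\|f_2\|'_{\sigma-1}\le C(\kappa+\nu')\ell$. By Proposition \ref{P1} and \eqref{ell},
\begin{equation}\label{Z1}
Z_1\le C(Z_0+\varpi Z).
\end{equation}

\emph{Step 4: the unknowns at level $\sigma+1$.} Let $M=M_{\sigma+1}$ and
\[
Q=Mq,\qquad b'=b-b_\flat,\qquad\tilde p=P-\bar P-b_\flat q,\qquad\Pi=M\tilde p-b'Q .
\]
By \eqref{eff}, $D_t\tilde p-b'D_tq+\hat K\dv v=f:=\alpha_+\alpha_-q^2/\kappa-qv\cdot\nabla b_\flat$. So \eqref{L2} holds with the coefficient $\hat K$, with $f_2=0$, and with
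\begin{gather*}
F=Mf+[M,b']D_tq-[M,v]\cdot\nabla\tilde p+b'[M,v]\cdot\nabla q-QD_tb',\\
W=bQ+\mathcal C,\qquad\mathcal C=[M,b_\flat]q .
\end{gather*}
Since $\|b'\|_{\sigma+1}\le\theta_n+\varpi$, the second term of $F$ is bounded by $C_1(\theta_n+\varpi)\ell$. The other terms are bounded by $CZ\ell$. Using \eqref{ell}, \eqref{Nv} and \eqref{Z1}, we get
\begin{equation}\label{F}
\|F\|_{L^1L^2}\le o(1)\|N\|_{\T L^2}+C(Z_0+\varpi Z).
\end{equation}
Lemma \ref{calc}(ii) also gives
\begin{equation}\label{Q}
D_tQ+gM\dv v+kQ/\kappa=R_3,\qquad\|R_3\|\le C\ell .
\end{equation}

\emph{Step 5: the degenerate energy.} We estimate the term $\int W\dv(\omega N)$ of Lemma \ref{high}. By \eqref{Nv}, $\|\dv(\omega N)-\omega a_\flat^{-1}M\dv v\|\le C\ell$. Test \eqref{Q} with $\omega a_\flat^{-1}\beta Q$, and use $b=\beta g$ and \eqref{beta}:
\begin{equation}\label{EQ}
\frac12\frac d{dt}\int\frac{\omega\beta Q^2}{a_\flat}+\frac{\|\sqrt\beta Q\|^2}{C_0\kappa}+\int bQ\dv(\omega N)\le C\ell\big(\|\sqrt\beta Q\|+\|\sqrt\beta Q\|^2\big).
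\end{equation}

To treat $\mathcal C$, note that $\beta_*\ge0$ and that $\nabla\beta_*$ is uniformly continuous. Take a step of length $r$ from $x$ in the direction $-\nabla\beta_*(x)$. If $r$ is small, depending on $\theta$, this gives $0\le\beta_*(x)-r|\nabla\beta_*(x)|+r\theta$. Hence $|\nabla\beta_*|\le\theta+C_1\beta_*$. Since $b_*=g_*\beta_*$ and $g_*$ is constant, we deduce that $|\nabla b_\flat|\le o(1)+C\sqrt\beta$. By Lemmas \ref{sharp} and \ref{calc}(ii),
\[
\|\nabla\mathcal C\|\le o(1)\|Q\|+C\|\sqrt\beta Q\|+C\kappa\ell,\qquad\|W\|\le C_0\|\sqrt\beta Q\|+C\kappa\ell .
\]
Moreover $|\int\mathcal C\dv(\omega N)|\le C_0\|N\|\|\nabla\mathcal C\|$.

Set $\tilde\cL^2=\cL^2+\int\omega a_\flat^{-1}\beta Q^2$ and $\tilde\cD^2=\cD^2+\|\sqrt\beta Q\|^2/\kappa$. We add \eqref{EQ} to Lemma \ref{high}. The terms $C\|\sqrt\beta Q\|^2$ are absorbed because $\kappa\le\varpi^2$, and we obtain
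\[
\frac12\frac d{dt}\tilde\cL^2+\frac{\tilde\cD^2}{C_0}\le(C_0\|F\|+C\ell\tilde\cL)\tilde\cL+\big(o(1)\|Q\|+CG+C\sqrt\kappa\,\ell\big)^2 .
\]
By \eqref{ell} and \eqref{Z1}, $\|G\|_\T\le C(Z_0+\varpi Z)$. So Lemma \ref{ode} and \eqref{F} give
\begin{equation}\label{top}
\sup\tilde\cL+\|\tilde\cD\|_\T\le o(1)\big(\|N\|_{\T L^2}+\|Q\|_{\T L^2}\big)+C(Z_0+\varpi Z).
\end{equation}

\emph{Step 6: the unweighted norm of $Q$.} The function $Q'=Q-g\Pi/\hat K$ removes the term $M\dv v$ from \eqref{Q}. Indeed,
\[
D_tQ'+\frac k\kappa Q'=-\frac{kg}{\kappa\hat K}\Pi+R_4,\qquad R_4=R_3-\frac g{\hat K}\big(F-[M,\hat K]\dv v\big)-\Pi D_t\frac g{\hat K},
\]
and $\|R_4\|\le C\ell$. The $L^2$ estimate for this damped transport equation gives
\[
\|Q'(t)\|\le Ce^{-k_0t/\kappa}Z_0+\int_0^te^{-k_0(t-t')/\kappa}\Big(\frac{C_0}\kappa\|\Pi\|+C\ell\Big)dt' .
\]
Therefore
\begin{equation}\label{Qun}
\|Q\|_{\T L^2}\le C_0\|\Pi\|_{\T L^2}+C\sqrt\kappa Z,\qquad\sup\|Q\|\le C(Z_0+\sup\|\Pi\|+\|\ell\|_{L^1}).
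\end{equation}

The first bound allows us to absorb the $o(1)$ terms in \eqref{top}. Then \eqref{Nv} and \eqref{Z1} bound the norms of $v$ by $C(Z_0+\varpi Z)$. The bounds on $q$ follow from \eqref{ell} and \eqref{Qun}. Those on $p$ follow from $Mp=\Pi+W-M(\tilde bq)$ and \eqref{Z1}. Thus the left-hand side of the proposition is at most $C(Z_0+\varpi Z)$, and we conclude by taking $\varpi$ small.

For \eqref{K}, we take $\Pi=Mp$, so that $W=0$, and we omit everything that concerns $q$.
\end{proof}

\subsection{Existence and uniqueness}\label{exist}
The functions $p$ and $q$ vanish when $\rho_\pm=\bar\rho_\pm$. By the product and composition estimates,
\[
\|(p_0,q_0)\|_{\mathcal B}\le C\|\rho_{\pm0}-\bar\rho_\pm\|_{\mathcal B},\qquad\|Y_0-Y_*\|_{B^\sigma\cap B^{\sigma+1}}\le C\mathcal N(\U_0).
\]
Choose $\psi$ adapted to $(p_0,q_0,u_0)$ and to $Y_0-Y_*$. Approximate $(Y_0-\bar Y,p_0,q_0,u_0)$ by a cut-off in space followed by a mollification. This preserves the constraint $0\le Y_0\le1$. These operations are uniformly bounded on $X^{\sigma+1}$ and $\dot X^{\sigma+1}$ by Lemma \ref{calc}(i). By density, the approximations converge in these spaces.

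If $c$ is small, Proposition \ref{P2}, a continuity argument and Section \ref{local} show that the approximate solutions are global and uniformly bounded. Their time derivatives are bounded in $L^2_{loc}(B^{\sigma-1}\cap B^\sigma)$ for fixed parameters. By Ascoli's theorem, a subsequence converges locally uniformly to a solution, which inherits these bounds. Its high frequencies are small uniformly in time by \eqref{tail}, so it is continuous with values in $B^{\sigma+1}$.

Returning to the original variables gives \eqref{unif}. For the term $\alpha_+-\alpha_{+0}$, we use $Y-Y_0=-\int_0^tv\cdot\nabla Y$. Uniqueness was recalled in Section \ref{local}.

Finally, $\U(rt,rx)$ solves \eqref{BN} with the parameters $(\eps/r,\mu/r,\lambda/r,r\eta)$, so that $h$ becomes $h/r^2$. A constant profile is invariant under this scaling, which proves the last assertion. The same scaling applies to Theorem \ref{T2}.\qed

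\section{Relaxation limit}
\subsection{Convergence rate}
We prove Theorem \ref{T2}. Let $(Y,p,q,v)$ and $(Y^0,p^0,v^0)$ be the two solutions, and write $\delta f=f-f^0$. Choose $\psi$ adapted to both data and also to their difference at the level $\sigma-1$. Then $\|(\delta Y,\delta p,\tau\delta v)(0)\|'_{\sigma-1}\le Cd_0$. By the approximation of Section \ref{exist}, we may assume that both solutions are smooth.

We first remove the impulse given to the velocity by the initial layer. Let $z$ solve
\[
\tau^2\partial_tz+z=-a\nabla(\tilde bq_I),\qquad z(0)=0 .
\]
By \eqref{q},
\begin{equation}\label{z}
\|z\|_{L^1\dot X^\sigma}+\tau^2\sup\|z\|'_\sigma\le C\kappa .
\end{equation}
With $D_t=\partial_t+v\cdot\nabla$ and $\hat v=\delta v-z$, the pair $(\delta p,\hat v)$ solves \eqref{L} with
\begin{align*}
f_1&=-\delta v\cdot\nabla p^0-\delta K\dv v^0-K\dv z,\\
f_2&=-\tau^2\delta v\cdot\nabla v^0-\delta a\nabla p^0-\tau^2v\cdot\nabla z-a\nabla(\tilde bq_R)+a\A v .
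\end{align*}
Let $Z_1$ be the norm of $(\delta p,\hat v)$ defined in Section 4. Since $D_t\delta Y=-\delta v\cdot\nabla Y^0$, Lemma \ref{transp} and \eqref{z} give
\[
\|\delta v\|_{L^1X^{\sigma-1}}+\sup\|(\delta Y,\delta a,\delta K)\|'_{\sigma-1}\le C(d_0+Z_1+\kappa).
\]

By Proposition \ref{P2}, the norms $\sup\|\nabla p^0\|'_\sigma$, $\|\nabla p^0\|_{\T X^\sigma}$ and $\|(v,v^0)\|_{\T X^{\sigma+1}}$ are at most $Cc$. By Lemma \ref{calc}(i), the first two terms of $f_1$ and of $f_2$ therefore contribute at most $Cc(d_0+Z_1+\kappa)$ to $S$. The terms $K\dv z$ and $\tau^2v\cdot\nabla z$ contribute at most $C\kappa$, by \eqref{z}. Finally, \eqref{q} gives
\[
\|a\nabla(\tilde bq_R)\|_{\T\dot X^{\sigma-1}}+\|a\A v\|_{\T\dot X^{\sigma-1}}\le C(\kappa+\nu')\|v\|_{\T X^{\sigma+1}}\le Ch .
\]
Proposition \ref{P1} yields $Z_1\le C(d_0+h)+CcZ_1$. After decreasing $c$, we get $Z_1\le C(d_0+h)$.

The partial masses are functions of $(Y,p)$, and the time integral of the velocity is unchanged by the scaling. This proves \eqref{rate1}. For \eqref{rate2}, we write $\delta u=\tau\hat v+\tau z$. By \eqref{z} and \eqref{q},
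\[
\sup\|\tau z\|'_\sigma\le C\kappa/\tau=C\eps,\qquad\sup\|q_R\|'_\sigma\le C\kappa\sup\|v\|_{\sigma+1}\le C\eps .
\]
In the original time variable, $\|q_I(t)\|_{B^{\sigma-1}}\le Ce^{-k_0t/\eps}\|q_0\|_{B^{\sigma-1}}$. Since $(\alpha_+,\rho_\pm)$ is a smooth function of $(Y,p,q)$, \eqref{rate2} follows.\qed

\subsection{Optimality}
We prove Theorem \ref{T3}. Suppose that $h\to0$ and $\mathcal E/h\to0$ along a sequence of parameters. After extraction, $\kappa/h\to r_1$ and $\nu'/h\to r_2$, with $r_1+r_2=1$. By Proposition \ref{P2}, $v$ is bounded in $L^2(W^{1,\infty})$ and $\partial_t(Y,p)$ is bounded in $L^2(L^\infty)$. So we may assume that $(Y,p)\to(Y^\infty,p^\infty)$ locally uniformly and that $v\rightharpoonup v^\infty$ weakly. By \eqref{q}, $q\to0$ locally uniformly in $t>0$. The limit satisfies the first two equations of \eqref{S}.

Multiplying the equation of $q$ by $\tilde b/k$ gives
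\[
\frac{\tilde bq}\kappa=-\frac{\tilde bg}k\dv v-D_t\frac{\tilde bq}k+qD_t\frac{\tilde b}k .
\]
The last two terms tend to zero in the sense of distributions on $t>0$, because $D_t(\tilde b/k)$ is bounded in $L^1(L^\infty)$. Hence $\tilde bq/\kappa\to-\zeta\dv v^\infty$, where $\zeta=\alpha_+\alpha_-g^2/k^2$ is evaluated at the limit state.

Subtracting the two momentum equations, we get
\[
-\nabla(\tilde bq)+\A v=(\tau^2\partial_t+1)\delta(\rho v)+\tau^2\dv\delta(\rho v\otimes v)+\nabla\delta p .
\]
Since $\tau v$ and $\tau v^0$ are bounded, the right-hand side is $O(\mathcal E)$ in the sense of distributions. Take the divergence, divide by $h$ and pass to the limit:
\[
\Delta\big((r_1\zeta+r_2)\dv v^\infty\big)=0 .
\]
For almost every $t$, the function $\dv v^\infty(t)\in B^\sigma$ vanishes at infinity. Therefore $(r_1\zeta+r_2)\dv v^\infty=0$.

If $\nu\ge\eps$, then $r_2\ge\frac12$. In the other case, $0<Y^\infty<1$ and $g=(\gamma_+-\gamma_-)(\bar P+p^\infty)\ne0$, so that $\zeta>0$. In both cases $\dv v^\infty=0$. Then $p^\infty$ is transported, and $\|p^\infty(t)\|_{L^\infty}=\|p_0\|_{L^\infty}>0$ for all $t$. On the other hand,
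\[
\|p^\infty\|_{L^\infty}^2\le C\|p^\infty\|_{B^{\sigma-1}}\|\nabla p^\infty\|_{B^\sigma},
\]
and the right-hand side is integrable on $\R_+$. This is a contradiction.\qed

\subsection{Large initial pressure gap}
We prove Theorem \ref{T4}. In the fast time $\mathsf t=t/\eps$, where $t$ is the original time, \eqref{BN} reads
\begin{equation}\label{fast}
\partial_{\mathsf t}(Y,p,u)=\eps\mathsf R_1,\qquad\partial_{\mathsf t}q+kq=\eps\mathsf R_2 .
\end{equation}
Here $\mathsf R_1$ and $\mathsf R_2$ collect the first-order, friction and viscous terms. Let $\U^L$ be the solution for $\eps=0$, with coordinates $(Y_0,p_0,q^L,u_0)$.

Along this ordinary differential equation, $P_+$ and $P_-$ move monotonically towards each other. So $\U^L$ stays in a compact set of states, on which $k$ is bounded below. We have $q^L=q_0\Phi(\mathsf t;Y_0,p_0,q_0)$ with $\Phi$ smooth. Differentiating the equation with respect to the data shows that $\Phi$ and its derivatives decay exponentially in $\mathsf t$. Hence $q^L\to0$ in $\mathcal B$, and we can fix $T_0$ such that $\mathcal N(\U^L(T_0))\le3c/4$.

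Choose $\psi$ adapted to $\U_0$. As in Section \ref{exist}, it suffices to estimate smooth approximate solutions. Let $\mathcal K$ be a compact neighbourhood of the values of $\U^L$, and let $\bar\U$ be the constant state. Consider a subinterval of $[0,T_0]$ starting at $0$, on which $\U$ takes values in $\mathcal K$ and $\|\U-\bar\U\|_{\sigma+1}\le R$.

Apply $M_{\sigma+1}$ to the symmetric form of Section \ref{local} and perform the energy estimate, adding the low frequencies as in Lemma \ref{transp}. By Lemma \ref{calc}(iii), the relaxation terms and their contribution to the time derivative of the symmetrizer are controlled with constants depending only on $\mathcal K$. All the other terms carry a factor $\eps$. They are bounded by Lemma \ref{calc}, the viscous commutator being absorbed by the dissipation. For an energy $E$ equivalent to $\|\U-\bar\U\|_{\sigma+1}^2$, we obtain
\[
\frac{dE}{d\mathsf t}\le C_{\mathcal K}E+C_R\,\eps .
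\]
Thus we can fix $R$, independent of $\eps$ and $\nu$, so that $\|\U-\bar\U\|_{\sigma+1}\le R/2$ for small $\eps$.

The terms $\mathsf R_1$ and $\mathsf R_2$ are then bounded in $B^{\sigma-1}$ by $C(1+\|u-u_0\|_{B^{\sigma-1}})$. By \eqref{fast}, \eqref{besov} and Gronwall's lemma,
\begin{equation}\label{layer}
\|\U-\U^L\|_{B^{\sigma-1}}\le C\eps .
\end{equation}
Together with \eqref{tail}, this shows that $\U-\U^L\to0$ in $\mathcal B$, and hence uniformly, as $\eps\to0$. So $\U$ does not leave $\mathcal K$, the solution exists up to $\mathsf t=T_0$, and $\mathcal N(\U)\le c$ at that time.

At $t=\eps T_0$, the solution of \eqref{K} also satisfies $\mathcal N(\U^0)\le c$, by continuity. On $[0,\eps T_0]$, the partial masses and the velocities of both solutions move by $O(\eps)$ in $B^{\sigma-1}$. We can therefore apply Theorems \ref{T1} and \ref{T2} from the time $\eps T_0$, with $d_0\le C\eps$. On $[0,\eps T_0]$, the estimates \eqref{rate1} and \eqref{rate2} follow from \eqref{layer} and $\|q^L\|_{B^{\sigma-1}}\le C\|q_0\|_{B^{\sigma-1}}$.\qed

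\appendix
\section{Some linear estimates}
The operator $L=-K_*\dv(a_*\nabla\,\cdot)$, with domain $H^2$, is self-adjoint, nonnegative and injective on $L^2(dx/K_*)$. Recall that $E_j=\mathbf 1_{[4^j,4^{j+1})}(L)$ and $|f|_s=\sum_j2^{js}\|E_jf\|$.

\begin{lemma}\label{spec}
For $-1<s\le\sigma+1$ and $f\in L^2$, the norms $|f|_s$ and $\|f\|_{B^s}$ are equivalent.
\end{lemma}
\begin{proof}
\emph{Step 1: an elliptic estimate.} For $F\in L^2$, let $\mathsf TF\in L^2$ be the gradient field given by the Lax-Milgram lemma such that $\dv(a_*\mathsf TF)=\dv F$. Let $0<t\le\sigma$. Localizing the equation gives
\[
\|\dd_j\mathsf TF\|\le C_0\big(\|\dd_jF\|+\|[a_*,\dd_j]\mathsf TF\|\big).
\]
By \eqref{besov}, the commutator gains one derivative. Finitely many iterations, starting from $L^2$, show that $\mathsf T$ is bounded on $L^2\cap B^t$.

Now write $a_*=\bar a+a_1+a_2$, with $a_1\in\mathcal C_c^\infty$ and $a_2$ small in $B^\sigma$. A Neumann series gives a gradient field $G_1\in L^2\cap B^t$ such that $\dv((\bar a+a_2)G_1)=\dv F$ and $\|G_1\|_{B^t}\le C_0\|F\|_{B^t}$. Then $\mathsf TF=G_1-\mathsf T(a_1G_1)$. Since $B^t\subset L^2_{loc}$, we have $\|a_1G_1\|_{L^2\cap B^t}\le C_0\|G_1\|_{B^t}$. Hence $\|\mathsf TF\|_{B^t}\le C_0\|F\|_{B^t}$.

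Take $F=\QQ(a_*\nabla f)$. By \eqref{besov}, multiplication by $K_*^{\pm1}$ is bounded on $B^{s-2}$. We obtain
\begin{equation}\label{ellip}
\|Lf\|_{B^{s-2}}\approx\|f\|_{B^s}\qquad\text{for } f\in H^2,\quad1<s\le\sigma+1 .
\end{equation}

\emph{Step 2: the range $|s|<1$.} We use $L^2$ operator norms. Since $\|L^{1/2}f\|\approx\|\nabla f\|$, we have
\[
\|E_j\dd_k\|\le C_0\min(1,2^{k-j}),\qquad\|\dd_kE_j\|\le C_0\min(1,2^{j-k}).
\]
Summation gives the equivalence for $0<s<1$. The adjoint of $E_j$ in $L^2(dx)$ is $K_*^{-1}E_jK_*$, and multiplication by $K_*^{\pm1}$ is bounded on $B^t$ for $0<t<1$. The equivalence at the level $t$ therefore gives
\[
\|E_j\dd_k\|=\|\dd_kK_*^{-1}E_jK_*\|\le C_t2^{t(j-k)},\qquad\|\dd_kE_j\|=\|K_*^{-1}E_jK_*\dd_k\|\le C_t2^{t(k-j)}.
\]
Both operators thus have norm at most $C_t2^{-t|j-k|}$ for every $t<1$. This gives the equivalence for $|s|<1$.

\emph{Step 3: larger indices.} It suffices to treat $f\in H^2$, since $E_jf$ and $\dd_kf$ belong to $H^2$. We have $|f|_s\approx|Lf|_{s-2}$. By \eqref{ellip}, the equivalence at $s-2$ implies the equivalence at $s$ when $1<s\le\sigma+1$. In particular it holds at $s=\frac12$ and $s=\frac32$. The resulting bounds on $E_j\dd_k$ and $\dd_kE_j$ give the case $s=1$. Induction then covers the whole range.
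\end{proof}

\begin{lemma}\label{transp}
Let $s=\sigma\pm1$, $\partial_ty+w\cdot\nabla y=f$ and $\|w\|_{L^1X^{\sigma+1}}\le1$. Then
\[
\sup\|y\|_s\le C_1(\|y(0)\|_s+\|f\|_{L^1X^s}),
\]
and the same holds in $\dot X^s$.
\end{lemma}
\begin{proof}
The $L^2$ estimate for $M_sy$ and Lemma \ref{calc}(ii) give
\[
\frac d{dt}\|M_sy\|\le C_1\|w\|_{\sigma+1}\|y\|_s+\|M_sf\|.
\]
At low frequencies we treat $w\cdot\nabla y$ as a source, using $\|w\cdot\nabla y\|'_{s-1}\le C_1\|w\|_{\sigma+1}\|y\|_s$. We conclude by Gronwall's lemma.
\end{proof}

\begin{lemma}\label{ode}
Let $\cL,\cD,F,G\ge0$ satisfy $\cL\le C_0\cD$ and $\frac12\frac d{dt}\cL^2+\cD^2/C_0\le F\cL+G^2$ on $[0,T]$. Then
\[
\sup\cL+\|\cD\|_\T\le C_0'\big(\cL(0)+\|F\|_{L^1}+\|G\|_\T\big),
\]
where $C_0'$ depends only on $C_0$.
\end{lemma}
\begin{proof}
Let $l_i=\cL(i)$ and $r_i=\|F\|_{L^1(i,i+1)}+\|G\|_{L^2(i,i+1)}$. Integrating over $[i,i+1]\cap[0,T]$ gives
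\[
\sup_{[i,i+1]}\cL+\|\cD\|_{L^2(i,i+1)}\le C_0'(l_i+r_i).
\]
Since $\cD\ge\cL/C_0$, we also get $l_{i+1}^2\le\varrho^2l_i^2+C_0'r_i(l_i+r_i)$ for some $\varrho<1$ depending only on $C_0$. Hence $l_{i+1}\le\varrho l_i+C_0'r_i$, with a larger constant. It remains to sum over $i$.
\end{proof}

\end{document}
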